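# Cohen–Macaulay polyomino rings, switching rook polynomials, and counterexamples to the height and zig-zag conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary collection of cells, we prove that three properties are equivalent: the ideal of inner 2-minors has height equal to the number of cells; the coordinate ring is Cohen–Macaulay; its $h$-polynomial is the switching rook polynomial. They hold whenever the ideal is prime, and for every polyomino with at most one hole. We describe the canonical module in all Cohen–Macaulay cases and characterize primality combinatorially. We also give polyominoes that disprove the height, switching rook and zig-zag walk conjectures in general, and a polyomino whose ideal is not radical.

## 1. Introduction

A *cell* is a unit square with integer corners. Let $P$ be a finite nonempty set of cells, $X\subset\mathbb R^2$ their union, and $V$ the set of their vertices. Put
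$$d=|V|-|P|.$$
We call $P$ a *polyomino* if it is connected through edges. A *hole* is a bounded component of $\mathbb R^2\setminus X$. We call $P$ *simple* if it has no hole, and *thin* if it contains no $2\times2$ block of cells.

An *inner rectangle* is an axis-parallel rectangle in $X$ with integer corners and positive area. If its pairs of opposite corners are $\{a,b\}$ and $\{c,e\}$, its *minor* is $x_ax_b-x_cx_e$. For a field $K$, these minors generate Qureshi's ideal $I_P\subset S=K[x_v:v\in V]$ [Q]. Write $K[P]=S/I_P$.

*Rows* and *columns* are the maximal inner rectangles of height one and of width one, respectively. A *rook placement* is a set of cells with at most one in each row and each column. A *switch* moves two rooks from opposite corner cells of an inner rectangle to the other two corner cells. The *switching rook polynomial* is $\tilde r_P(t)=\sum_k\tilde r_kt^k$, where $\tilde r_k$ counts placements of $k$ rooks up to switches. Its degree is the *rook number*.

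### Previous work

We address four central problems of the subject; see the survey [NQ].

1. **Height and Cohen–Macaulayness.** Dinu and Navarra [DN] proved $\operatorname{ht}I_P=|P|$ for closed paths and conjectured it for all non-simple polyominoes. It holds if $I_P$ is unmixed [HHM]. Cohen–Macaulayness was known for special classes. These include simple polyominoes [HS, QSS], closed paths [CJN], and collections whose minors form a Gröbner basis for one of two standard lexicographic orders [WG].

2. **The Hilbert series.** The $h$-polynomial of $K[P]$ was conjectured to equal $\tilde r_P$ for simple polyominoes in [QRR], and in general in [JN, NQR1]. Known cases include simple thin polyominoes [RR], parallelograms [QRR], frames [JN], closed paths [CJN], and the classes in [NQR1, WG]. To our knowledge it was open even for simple polyominoes.

3. **Primality.** Mascia, Rinaldo and Romeo [MRR] showed that a polyomino with prime ideal has no zig-zag walk. They conjectured the converse and verified it up to 14 cells. It has since been proved for several families, most recently in [WG, D].

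4. **Radicality.** Several families of polyomino ideals are radical [CNV, KKV]. We know of no earlier non-radical example.

### Results

**Theorem A.** *For every collection of cells $P$ and every field $K$, the following are equivalent.*

- (a) $\operatorname{ht}I_P=|P|$.
- (b) *All minimal primes of $I_P$ have the same height.*
- (c) *$K[P]$ is Cohen–Macaulay.*
- (d) *The $h$-polynomial of $K[P]$ is $\tilde r_P(t)$.*

*When they hold, the regularity of $K[P]$ is the rook number, and the canonical module has the combinatorial basis given in Proposition 4.3.*

Call $W\subseteq V$ *closed* if, whenever it contains two opposite corners of an inner rectangle, it contains all four. An inner rectangle with all corners in $W$ is a *$W$-rectangle*. Let $\rho(W)$ be the number of points that are lower left corners of $W$-rectangles, and put
$$c(W)=|V\setminus W|+\rho(W).$$
Note that $c(V)=|P|$.

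**Theorem B.**

1. *$I_P$ is prime if and only if $c(W)>|P|$ for every closed set $W\ne V$.*
2. *Conditions (a)–(d) hold whenever $I_P$ is prime.*
3. *They hold for every polyomino with at most one hole.*

A graded Cohen–Macaulay domain is Gorenstein exactly when its $h$-polynomial is palindromic [St]. By [NQR2], $\tilde r_P$ is palindromic exactly when $P$ has the combinatorial property called domino-stability there. Hence **a domain $K[P]$ is Gorenstein if and only if $P$ is domino-stable.**

**Theorem C.** *Over every field the following hold.*

1. *There is a polyomino with 14 cells and two holes for which (a)–(d) all fail. Moreover, $|P|-\operatorname{ht}I_P$ is unbounded on polyominoes.*
2. *There is a thin polyomino with 16 cells whose ideal is not radical.*
3. *There is a thin polyomino with 26 cells that has no zig-zag walk and whose ideal is not prime.*

To prove Theorem A we realize $K[P]$ as the weight-zero part of a ring attached to a quiver. A Koszul complex then gives a complex of maximal Cohen–Macaulay modules, which is acyclic under (a). Other weight spaces of the same complex count switching classes of rooks, and a Möbius transformation matches the two Euler characteristics. No proof uses a computer.

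## 2. Supports

We first stratify the zero set of $I_P$ by supports, as is usual for binomial ideals. Compare the admissible sets of [CNV, DN].

**Lemma 2.1.** *Over $\overline K$, every zero of $I_P$ has closed support. For closed $W$, the zeros with support $W$ form a torus of dimension $|W|-\rho(W)$. The exponent vectors of the minors of $W$-rectangles span a lattice of rank $\rho(W)$. In particular,*
$$\operatorname{ht}I_P=\min_{W\text{ closed}}c(W).$$

*Proof.* A point with support $W$ is a zero of $I_P$ exactly when $W$ is closed and $x_ax_b/(x_cx_e)=1$ for every $W$-rectangle.

A closed set meets each inner rectangle in a Cartesian product. So every $W$-rectangle is tiled by *elementary* ones, which contain no point of $W$ other than their corners. Its equation is the product of their equations.

Two $W$-rectangles with the same lower left corner intersect in a $W$-rectangle. Thus there are exactly $\rho(W)$ elementary rectangles, and their lower left corners are distinct. Each of their equations expresses the variable at that corner as a Laurent monomial in variables at points with larger coordinate sum. This triangular system gives all the assertions. ∎

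For $W=V$, the same elimination shows that inverting all variables in $K[P]$ gives a Laurent polynomial ring in $d$ variables. Hence exactly one associated prime of $I_P$ contains no variable. It is a minimal prime of height $|P|$. This recovers the implication (b)⇒(a) of [HHM].

## 3. A quiver presentation

### Slabs

For integers $a<b$, consider the set $\{y\in\mathbb R:[a,b]\times\{y\}\subseteq X\}$. If $Y$ is a connected component of it, we call $u=[a,b]\times Y$ a *slab* of width $b-a$. Here $Y$ is a closed interval with integer ends, possibly a point. The slabs of width one are the columns. Let $U$ be the set of slabs and $p_k$ the number of slabs of width $k$.

If $u$ has width at least two, let $u'$ and $u''$ be the slabs over $[a,b-1]$ and $[a+1,b]$ whose vertical ranges contain $Y$. If $u$ has width at least three, define $u^\circ$ over $[a+1,b-1]$ in the same way.

A *line* is a maximal horizontal segment of $X$ at integer height. Let $\lambda$ be the number of lines. The number of horizontal unit edges equals both $|V|-\lambda$ and $|P|+p_1$, so
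$$d=\lambda+p_1. \tag{1}$$
If $\tau$ is a line or a row, let $[\tau]$ be the slab that contains $\tau$ and has the same horizontal range.

Form a quiver with node set $U$ and the following arrows.

- For each line $\ell$, an arrow $\gamma_\ell$ enters $[\ell]$ from outside.
- From each slab $u$ leave two arrows $\alpha_u$ and $\beta_u$. If $u$ has width at least two, they enter $u'$ and $u''$. If $u$ is a column over $[a,a+1]$, they are *exit arrows*, with abscissae $a$ and $a+1$.

Let $\operatorname{in}(u)$ be the number of arrows entering $u$. Let $n(u)$ and $s(u)$ be the numbers of lines and of rows $\tau$ with $[\tau]=u$. Let $e(u)$ be the number of slabs $w$ with $w^\circ=u$.

**Lemma 3.1.** $\operatorname{in}(u)=s(u)+e(u)+1$.

*Proof.* Write $u=[a,b]\times Y$ and subdivide $Y$ at the integers. Let $Y_L$ and $Y_R$ be the subcomplexes of those $y\in Y$ for which $[a,b]\times\{y\}$ extends in $X$ one step to the left and to the right, respectively.

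The components of $Y_L$ and of $Y_R$ correspond to the arrows $\beta_w$ and $\alpha_w$ entering $u$. The intersection $Y_L\cap Y_R$ has $e(u)$ components. Outside $Y_L\cup Y_R$ there are $n(u)$ vertices and $s(u)$ edges of $Y$. Computing the Euler characteristic of $Y$ gives
$$1=\big(\operatorname{in}(u)-n(u)-e(u)\big)+n(u)-s(u).\qquad∎$$

### The ring and its weight spaces

Let $A$ be the commutative polynomial ring over $K$ on all the arrows. The *degree* of a monomial is its total exponent in the $\gamma_\ell$. Its *weight* $\operatorname{wt}\in\mathbb Z^U$ has as $u$-coordinate the total exponent of the arrows leaving $u$, minus that of the arrows entering $u$. Subscripts in $\mathbb Z^U$ denote weight spaces, and $\varepsilon_u$ denotes a standard basis vector.

For each slab $u$ of width at least two, put
$$q_u=\alpha_u\beta_{u'}-\beta_u\alpha_{u''}.$$
It has degree zero and weight $\varepsilon_u-\varepsilon_{u^\circ}$, where the second term is omitted for width two. Let $Q$ be the ideal generated by the $q_u$. For a set $R$ of rows and a set $T$ of columns, define
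$$\chi(R,T)=\sum_{\tau\in R}\varepsilon_{[\tau]}-\sum_{u\in T}\varepsilon_u,\qquad M(R,T)=(A/Q)_{\chi(R,T)}.$$

A *token* is a point $(i,y)$ or a segment $[i,i+1]\times\{y\}$, with $i\in\mathbb Z$, lying on a line or on the horizontal midline of a row. Each segment token lies in a unique column. An *$(R,T)$-configuration* is a finite multiset of tokens such that:

- the midline of each row in $R$ carries exactly one token, and the other midlines carry none;
- each column in $T$ contains exactly one segment token, and the other columns contain none.

Its degree is the number of tokens on lines. A *switch* exchanges the heights of two tokens that lie in a common slab.

**Lemma 3.2.** *$M(R,T)$ has a homogeneous basis indexed by the switching classes of $(R,T)$-configurations. Moreover, $M(\emptyset,\emptyset)\cong K[P]$ as graded algebras, and*
$$\tilde r_k=\sum_{|R|=|T|=k}\dim_K M(R,T)_{\deg 0}. \tag{2}$$

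*Proof.* The ring $A/Q$ has a basis consisting of the classes of monomials under the moves $\alpha_u\beta_{u'}\leftrightarrow\beta_u\alpha_{u''}$.

A *route* is a directed path that starts either with an arrow $\gamma_\ell$, or at $[\tau]$ for a specified row $\tau$. It either stops at a column or ends with an exit arrow. Along a route, the line $\ell$ or the midline of $\tau$ is shortened one unit at a time, from the right for $\alpha$ and from the left for $\beta$. The result is a token.

Every token arises in this way. Two routes give the same token exactly when they have the same start and differ only in the order of the letters $\alpha,\beta$. Their monomials then agree modulo $Q$.

Multiplying routes therefore assigns to each configuration a class of monomials of weight $\chi(R,T)$ and of the same degree. If two tokens lie in a slab $u$, choose both routes through $u$. The switch exchanges the parts of these routes after $u$, so it does not change the product.

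Conversely, take a monomial of weight $\chi(R,T)$, and count arrows with multiplicity. At each slab $u$, match the entering arrows and the rows of $R$ starting at $u$ with the leaving arrows, together with one stop if $u\in T$. The weight condition says that this is possible. Since the quiver is acyclic, the matchings decompose the monomial into routes and give a configuration.

Changing a matching by a transposition performs a switch, so the switching class is independent of the choices. If the monomial is divisible by $\alpha_u\beta_{u'}$, we may make these two arrows consecutive in one route. Replacing them by $\beta_u\alpha_{u''}$ then changes no token. The two constructions are thus well defined on classes, and they are mutually inverse.

For $R=T=\emptyset$, configurations are monomials of $S$, multiplication is union, and nontrivial switches are the moves given by minors. For $|R|=|T|$, configurations of degree zero consist of midlines of cells. They are the rook placements occupying exactly the rows $R$ and the columns $T$, and the two notions of switch agree. ∎

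## 4. Cohen–Macaulayness and the canonical module

Let $B=A_0$ be the subring of weight zero. It is a domain, generated in degree one by the monomials of the routes from an arrow $\gamma_\ell$ to an exit. Let $\mathfrak m$ be its homogeneous maximal ideal. Each $A_\psi$ is a finite $B$-module, because the ideal it generates in $A$ is finitely generated.

Put $D=\lambda+|U|$, and let $N=|U|-p_1$ be the number of relations $q_u$. By (1),
$$D-N=d.$$

Let $E$ be the top local cohomology module of $A$ with respect to all its variables. It has as basis the Laurent monomials with all exponents negative. The next computation follows the pattern of the Künneth formula for Segre products [GW].

**Lemma 4.1.** *Suppose that $-1\le\psi_u\le\operatorname{in}(u)-1$ for all $u$. Then $H^i_{\mathfrak m}(A_\psi)=0$ for $i\neq D$, and $H^D_{\mathfrak m}(A_\psi)\cong E_\psi$. These isomorphisms commute with the maps between such weight spaces given by multiplication by elements of $A$.*

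*Proof.* Let $C$ be the tensor product over $A$, taken over all slabs, of the complexes
$$A[\alpha_u^{-1}]\oplus A[\beta_u^{-1}]\longrightarrow A[(\alpha_u\beta_u)^{-1}],$$
placed in cohomological degrees $0$ and $1$. By the Künneth formula, its cohomology has a basis consisting of the Laurent monomials with two properties:

- all $\gamma$-exponents are nonnegative;
- for each $u$, the exponents $i_u,j_u$ of $\alpha_u,\beta_u$ are both nonnegative or both negative.

The cohomological degree of such a monomial is its number of negative pairs. In weight $\psi$ we have
$$i_u+j_u=\psi_u+(\text{total exponent of the arrows entering }u). \tag{3}$$
By descending induction on width, the entering exponents are nonnegative. So $i_u+j_u\ge-1$, which forces $i_u,j_u\ge0$. Hence $A_\psi\to C_\psi$ is a quasi-isomorphism.

Let $\Gamma_{\mathfrak m}$ and $\Gamma_\gamma$ be the Čech complexes over $A$ that compute local cohomology for the generators of $\mathfrak m$ and for the $\gamma_\ell$. Then
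$$H^*_{\mathfrak m}(A_\psi)=H^*(\Gamma_{\mathfrak m}\otimes C)_\psi.$$
Every summand of $C$ is a localization of $A$ in which at least one arrow leaving each slab is invertible. In such a ring, $\mathfrak m$ and the $\gamma_\ell$ generate the same ideal. Indeed, each generator of $\mathfrak m$ is divisible by some $\gamma_\ell$, and each $\gamma_\ell$ can be continued to an exit along invertible arrows. Thus both projections
$$\Gamma_{\mathfrak m}\otimes C\longleftarrow\Gamma_{\mathfrak m}\otimes\Gamma_\gamma\otimes C\longrightarrow\Gamma_\gamma\otimes C$$
are quasi-isomorphisms.

The cohomology of $\Gamma_\gamma\otimes C$ has a basis like that of $C$, except that all $\gamma$-exponents are negative and the cohomological degree is raised by $\lambda$. Descending induction in (3) now gives
$$i_u+j_u\le\psi_u-\operatorname{in}(u)\le-1.$$
So every pair is negative. The cohomology in weight $\psi$ is therefore $E_\psi$, in degree $\lambda+|U|=D$. All maps used are weight components of $A$-linear maps, which gives the last assertion. ∎

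The lemma applies to $\psi=0$, so $\dim B=D$. Every nonzero $A_\psi$ as in the lemma is thus a maximal Cohen–Macaulay $B$-module.

**Proposition 4.2.** *Assume $\operatorname{ht}I_P=|P|$. For all $R$ and $T$, the part $F_\bullet$ of weight $\chi(R,T)$ of the Koszul complex of the $q_u$ is a resolution of $M(R,T)$. Moreover, $K[P]$ is Cohen–Macaulay.*

*Proof.* For a set $J$ of slabs of width at least two, write $q_J=\prod_{u\in J}q_u$. Then $F_i$ is the direct sum, over $|J|=i$, of the modules $A_\psi$ with $\psi=\chi(R,T)-\operatorname{wt}q_J$. Since $J$ and $T$ are disjoint, $\psi_u\ge-1$. By Lemma 3.1,
$$\psi_u\le s(u)+e(u)=\operatorname{in}(u)-1.$$
So every $F_i$ is maximal Cohen–Macaulay or zero.

We use the acyclicity lemma of Peskine and Szpiro [PS]. It concerns a complex $0\to L_N\to\dots\to L_0$ of finite modules over a Noetherian local ring. If $\operatorname{depth}L_i\ge i$ for all $i$ and the homology in positive degrees has finite length, then that homology is zero.

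The homology of $F_\bullet$ is annihilated by $Q\cap B$. By Lemma 3.2, $B/(Q\cap B)\cong K[P]$, which has dimension $d$ by assumption. Suppose that $\mathfrak p$ is a minimal prime of the support of $\bigoplus_{i>0}H_i(F_\bullet)$. Then $\operatorname{ht}\mathfrak p\ge D-d=N$, so each nonzero $(F_i)_{\mathfrak p}$ has depth at least $N$. The acyclicity lemma over $B_{\mathfrak p}$ gives a contradiction. Hence $F_\bullet$ is a resolution.

For $R=T=\emptyset$, the depth lemma now gives $\operatorname{depth}K[P]\ge D-N=d$. ∎

**Proposition 4.3.** *Assume $\operatorname{ht}I_P=|P|$. Let $\mathcal R$ and $\mathcal T$ be the sets of all rows and all columns. Then*
$$\omega_{K[P]}\cong M(\mathcal R,\mathcal T)(-\lambda).$$
*Thus $\omega_{K[P]}$ has a basis of switching classes of $(\mathcal R,\mathcal T)$-configurations, and $x_v$ acts by adding the token $v$.*

*Proof.* Put $\kappa=\sum_u\operatorname{wt}q_u$. The resolution of $K[P]$ and Lemma 4.1 give
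$$H^d_{\mathfrak m}(K[P])\cong\ker\big(H^D_{\mathfrak m}(F_N)\to H^D_{\mathfrak m}(F_{N-1})\big)=(0:_EQ)_{-\kappa}.$$
Let $\Pi$ be the product of all arrows. It has degree $\lambda$, and $(\operatorname{wt}\Pi)_u=2-\operatorname{in}(u)$. Taking the coefficient of $\Pi^{-1}$ in a product pairs $E$ perfectly with $A$. The graded dual of the module above is therefore $(A/Q)_{\kappa-\operatorname{wt}\Pi}(-\lambda)$.

We have $\kappa_u=1-e(u)$ if $u$ has width at least two, and $\kappa_u=-e(u)$ if $u$ is a column. By Lemma 3.1, the $u$-coordinate of $\kappa-\operatorname{wt}\Pi$ is $s(u)$ in the first case and $s(u)-1$ in the second. So this weight is $\chi(\mathcal R,\mathcal T)$, and graded local duality finishes the proof. ∎

In particular, this answers the question in [DN] about the canonical module of an arbitrary closed path.

## 5. The Hilbert series

**Proposition 5.1.** *If $\operatorname{ht}I_P=|P|$, then $K[P]$ has Hilbert series $\tilde r_P(t)/(1-t)^d$.*

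*Proof.* For a polynomial $f(z)$ put
$$\Delta_{a,b,c}f=\frac{(a-c)f(a)-(b-c)f(b)}{a-b}.$$
This is a polynomial in $a,b,c$, because
$$\Delta_{a,b,c}z^n=\sum_{i+j=n}a^ib^j-c\sum_{i+j=n-1}a^ib^j, \tag{4}$$
where $i,j\ge0$.

We work in $\mathbb Q[z_u:u\in U][[t]]$. Given constants $p,r$, attach to each slab $u$ the triple
$$(a,b,c)=\begin{cases}(z_{u'},z_{u''},z_{u^\circ})&\text{if $u$ has width}\ge3,\\ (z_{u'},z_{u''},p)&\text{if $u$ has width }2,\\ (p,p,r)&\text{if $u$ has width }1.\end{cases}$$
Let $\Delta_u^{p,r}$ be $\Delta_{a,b,c}$ acting on the variable $z_u$, coefficientwise in $t$. Let $\mathcal E_{p,r}$ be the result of applying all these operators, widest slabs first. It takes values in $\mathbb Q[[t]]$.

*Step 1: the Hilbert series.* Let $\sigma\in\mathbb N^U$, and expand $\mathcal E_{1,0}(z^\sigma)$ by (4). At each slab $u$, read $i,j$ as the exponents of $\alpha_u,\beta_u$, and put $u$ into a set $J$ if the second sum is chosen. The second sum vanishes for columns.

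The terms of the expansion are then exactly the pairs $(J,m)$ in which $m$ is a monomial of degree zero and weight $\sigma-\operatorname{wt}q_J$. Each contributes $(-1)^{|J|}$. So $\mathcal E_{1,0}(z^\sigma)$ is the Euler characteristic of the Koszul complex in weight $\sigma$ and degree zero. Summing over the exponents of the $\gamma_\ell$ and using Proposition 4.2, we obtain
$$\operatorname{Hilb}_{K[P]}(t)=\mathcal E_{1,0}\Big(\prod_u(1-tz_u)^{-n(u)}\Big). \tag{5}$$

*Step 2: the rook polynomial.* Expand $\mathcal E_{0,-1}(\prod_{\tau\in R}z_{[\tau]})$ in the same way at the slabs of width at least two. Now $J$ contains no slab of width two. At a column, $\Delta_{0,0,-1}z^n$ equals $1$ for $n\in\{0,1\}$ and $0$ otherwise. Let $T$ be the set of columns at which $n=1$.

The terms are thus the triples $(T,J,m)$, with sign $(-1)^{|J|}$, in which $m$ has degree zero and weight $\chi(R,T)-\operatorname{wt}q_J$, subject to two restrictions: $m$ has no exit arrow, and $J$ has no slab of width two. For any $m$ of this degree and weight, summing the coordinates of the weight gives
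$$|R|-|T|=(\text{total exponent of exit arrows in }m)+\#\{u\in J\text{ of width }2\}.$$
So the two restrictions together are equivalent to $|R|=|T|$. Proposition 4.2 and (2) give
$$\tilde r_P(t)=\mathcal E_{0,-1}\Big(\prod_u(1+tz_u)^{s(u)}\Big). \tag{6}$$

*Step 3: a change of variables.* Put $\eta(z)=1-tz$ and $\varphi(z)=(z-1)/\eta(z)$. Then $\varphi(1)=0$, $\varphi(0)=-1$, and
$$1+t\varphi(z)=\frac{1-t}{\eta(z)},\qquad \varphi(a)-\varphi(b)=\frac{(1-t)(a-b)}{\eta(a)\eta(b)}.$$
The last formula and the definition of $\Delta$ give
$$\Delta_{\varphi(a),\varphi(b),\varphi(c)}f=\frac{\eta(a)\eta(b)}{\eta(c)}\,\Delta_{a,b,c}\Big(\frac{f\circ\varphi}{\eta}\Big). \tag{7}$$
This is an identity in $\mathbb Q[a,b,c][[t]]$, so it remains true when $a=b$.

Let $\Phi$ substitute $\varphi(z_u)$ for every $z_u$. Put
$$g_u=\frac{\eta(a)\eta(b)}{\eta(c)\eta(z_u)},$$
where $(a,b,c)$ is the triple of $u$ for $(p,r)=(1,0)$. By (7),
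$$\Phi(\Delta_u^{0,-1}G)=\Delta_u^{1,0}(g_u\,\Phi G)$$
for every $G$. The factor $g_u$ involves only $z_u$ and the variables of narrower slabs, so it commutes with all operators applied before $\Delta_u$. Therefore
$$\mathcal E_{0,-1}(G)=\mathcal E_{1,0}\Big(\Phi G\cdot\prod_ug_u\Big).$$

The exponent of $\eta(z_u)$ in $\prod_wg_w$ is $\operatorname{in}(u)-n(u)-e(u)-1$. By Lemma 3.1 this equals $s(u)-n(u)$. The constants contribute $(1-t)^{2p_1-p_2}$. Taking for $G$ the product in (6) and comparing with (5), we obtain
$$\tilde r_P(t)=(1-t)^{\sum_us(u)+2p_1-p_2}\operatorname{Hilb}_{K[P]}(t).$$
Finally, summing Lemma 3.1 over all slabs gives
$$\sum_us(u)=\lambda+2(|U|-p_1)-(|U|-p_1-p_2)-|U|=\lambda-p_1+p_2.$$
The exponent of $1-t$ is therefore $\lambda+p_1=d$. ∎

For a rectangle, this identity is a case of Euler's transformation of the hypergeometric function ${}_2F_1$.

**Proof of Theorem A.** Propositions 4.2 and 5.1 give (a)⇒(c) and (a)⇒(d). The implication (c)⇒(b) is standard, and (b)⇒(a) was shown in Section 2. The linear coefficient of the $h$-polynomial is $\operatorname{ht}I_P$, and that of $\tilde r_P$ is $|P|$, so (d)⇒(a). The regularity of a Cohen–Macaulay standard graded algebra is the degree of its $h$-polynomial. ∎

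## 6. Proof of Theorem B

**Parts 1 and 2.** Suppose that $I_P$ is prime. By Section 2 it has height $|P|$, which proves part 2. Also $\dim K[P]/(x_v)<d$ for every $v$. So Lemma 2.1 gives $c(W)>|P|$ for every closed $W\ne V$.

Conversely, assume these inequalities. Lemma 2.1 gives (a), so $K[P]$ is Cohen–Macaulay and every associated prime of $I_P$ has height $|P|$. By the same lemma, a prime containing $I_P$ and a variable has larger height. Hence every variable is a nonzerodivisor, and $K[P]$ embeds in a Laurent polynomial ring.

**Part 3.** Simple polyominoes have prime ideals [HS, QSS], so let $P$ have exactly one hole. We adapt the chord argument of [QSS] to the universal cover.

Fix a point $o$ in the hole. The inclusion $X\subset\mathbb R^2\setminus\{o\}$ is a homotopy equivalence. Hence the universal cover $\widetilde X$ of $X$ has deck group $\mathbb Z$ and lies in a topological plane, the universal cover of $\mathbb R^2\setminus\{o\}$.

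Let $G$ be the bipartite graph whose nodes are the maximal horizontal and vertical grid segments of $X$. Each $v\in V$ gives an edge joining the two segments through $v$. Since $X$ has Euler characteristic zero, it has $|V|+|P|$ unit edges. Thus $G$ has $2|V|-(|V|+|P|)=d$ nodes. Let $\widetilde G$ be the corresponding graph for $\widetilde X$. It is a $\mathbb Z$-cover of $G$.

*Claim. Every chordless cycle of $\widetilde G$ has length four, and its edges are the corners of a lifted inner rectangle.*

Such a cycle traces a rectilinear polygon in $\widetilde X$. The polygon is simple, since an intersection of nonadjacent sides would give a chord. As $\widetilde X$ is simply connected, the disc bounded by the polygon lies in $\widetilde X$.

Suppose that this disc has a reflex corner. Prolong the horizontal side at that corner into the disc until it first meets the polygon again. The meeting point is on a vertical side, whose abscissa differs from those of both ends of the horizontal side. This gives a chord, a contradiction. So all corners are convex. By Gauss–Bonnet there are four of them, and the disc projects bijectively onto an inner rectangle. This proves the claim.

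Now let $W$ be closed. Let $Y_W$ be the 2-complex with all $d$ nodes of $G$, the edges $W$, and one square for each $W$-rectangle. By Lemma 2.1, its Betti numbers satisfy
$$|W|-\rho(W)=d+b_1(Y_W)-b_0(Y_W). \tag{8}$$
Let $\widetilde Y_W$ be the $\mathbb Z$-cover of $Y_W$ built from $\widetilde G$.

We use the following theorem of Ohsugi and Hibi [OH]. If every cycle of length at least six in a finite bipartite graph has a chord, then the toric ideal of the graph is generated by the binomials of its 4-cycles.

Take a cycle in the 1-skeleton of $\widetilde Y_W$, and apply the theorem to the subgraph of $\widetilde G$ induced on its nodes. The two alternating halves of the cycle are then connected by moves along 4-cycles. By the claim, each move replaces two opposite corners of a lifted inner rectangle by the other two. Since $W$ is closed, all these rectangles are lifted $W$-rectangles. So the cycle is a sum of boundaries of squares, and $H_1(\widetilde Y_W)=0$.

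It follows that the first homology group of each component of $Y_W$ embeds in $\mathbb Z$. Thus $b_1(Y_W)\le b_0(Y_W)$. By (8) and Lemma 2.1, condition (a) holds. ∎

## 7. Proof of Theorem C

In these pictures `#` is a cell, and the lower left corner of each bounding box is $(0,0)$.

```
    P1            P2              P3

                             # # # # # # #
               . # # # .     # . # . # . #
 . # # # .     # # . # #     # # . # . # #
 # # # . #     # . # . #     # . # # # . .
 # . # # #     # # # # .     # . . # . . .
 . # # # .     . # . # .     # # # # . . .
```

The first two parts use the same observation. Suppose that $P$ lies in $[0,m]\times[0,n]$ and omits the four corner cells of this box. Let $Z$ be the set of vertices of $P$ interior to the box, and let $W=V\setminus Z$.

On $V$, the indicator function of $Z$ is a product $f(x)g(y)$. For a rectangle $[a,b]\times[c,e]$, the numbers of points of $Z$ in its two pairs of opposite corners differ by $(f(a)-f(b))(g(c)-g(e))$. This vanishes unless the rectangle contains a corner cell of the box. Hence **$W$ is closed, and every minor is homogeneous in the variables of $Z$.**

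### 7.1. The height

Let $P$ be the box with its four corner cells removed, together with $k$ further cells. Choose these $k$ cells away from the boundary, with distinct abscissae and distinct ordinates.

A $W$-rectangle spans the full width or the full height of the box. So $\rho(W)=(m-2-k)+(n-2-k)$. Since $|P|=mn-4-k$, Lemma 2.1 gives
$$\operatorname{ht}I_P\le(m-1)(n-1)+(m+n-4-2k)=|P|-(k-1).$$

The polyomino $P_1$ is the case $m=5$, $n=4$, $k=2$. It has 14 cells and two holes, and $\operatorname{ht}I_{P_1}\le13$. Explicitly, $I_{P_1}$ lies in the ideal generated by the twelve interior variables and $x_{20}x_{34}-x_{24}x_{30}$. By Theorem A, conditions (a)–(d) all fail.

For arbitrary $k$, take $m=n=2k+3$ and remove the cells with lower left corners $(2i,2i)$, $1\le i\le k$. This gives a polyomino with $|P|-\operatorname{ht}I_P\ge k-1$. ∎

*Remark.* The case $m=n=4$, $k=2$ is a collection of ten cells, not a polyomino, whose ideal lies in the ideal of nine variables. It appears to fall within the range of the computer check reported in [NQR1], but the containment is easily confirmed by hand.

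### 7.2. A non-radical ideal

Take $P=P_2$, so that $Z=\{1,2,3,4\}^2$. Let $S'$ be obtained from $S$ by inverting the variables of $W$. If an inner rectangle has exactly two corners in $Z$, their variables differ by a unit factor in $S'/I_PS'$. The inner rectangles
$$[1,2]\times[0,2],\quad[0,1]\times[2,3],\quad[1,2]\times[3,5],$$
$$[0,2]\times[3,4],\quad[2,3]\times[4,5],\quad[3,5]\times[3,4],$$
$$[3,4]\times[3,5],\quad[4,5]\times[2,3],\quad[3,4]\times[0,2]$$
link in this way the consecutive terms of
$$x_{22},\ x_{12},\ x_{13},\ x_{23},\ x_{24},\ x_{34},\ x_{33},\ x_{43},\ x_{42},\ x_{32}.$$
The first three and the last three rectangles give $x_{23}=\mu x_{22}$ and $x_{33}=\nu x_{32}$, where
$$\mu=\frac{x_{10}x_{03}x_{25}}{x_{20}x_{02}x_{15}},\qquad\nu=\frac{x_{40}x_{53}x_{35}}{x_{30}x_{52}x_{45}}.$$
The minor of the central cell $[2,3]^2$ now gives $x_{22}x_{32}(\nu-\mu)=0$. Since $x_{32}$ is a unit multiple of $x_{22}$, the element $\xi=x_{22}(\nu-\mu)$ satisfies $\xi^2\in I_PS'$.

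Suppose that $\xi\in I_PS'$. It has degree one in the variables of $Z$, so it lies in the ideal $I'$ of $S'$ generated by the minors of $Z$-degree at most one. The only inner rectangles containing the central cell are $[2,3]^2$ and $[2,3]\times[1,3]$, and both have $Z$-degree two.

Introduce a second grading in which $x_{ij}$ has degree $1$ if $i,j\ge3$, and degree $0$ otherwise. A minor is homogeneous for it unless its rectangle contains the central cell. So $I'$ is homogeneous. But $\mu$ has degree $0$ and $\nu$ has degree $1$, so $I'$ contains the monomial $x_{22}\mu$. This is impossible, because all minors vanish at $(1,\dots,1)$.

Thus $I_PS'$ is not radical, and neither is $I_P$. ∎

### 7.3. The zig-zag conjecture

A *zig-zag walk* [MRR] is a cyclic sequence of distinct inner rectangles $I_1,\dots,I_l$ satisfying the following conditions.

- $I_{i-1}\cap I_i=\{v_i\}$, and $v_i,v_{i+1}$ are adjacent corners of $I_i$.
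- Let $z_i$ be the corner of $I_i$ opposite to $v_i$. Then no inner rectangle contains both $z_i$ and $z_j$ for $i\ne j$.

Necessarily $l\ge3$, and $I_{i-1}$ and $I_i$ lie in opposite quadrants at $v_i$. The corners of $I_{i-1}$ adjacent to $v_i$ are $v_{i-1}$ and $z_{i-1}$. The second condition implies that an inner rectangle contains at most one of the $I_i$.

Take $P=P_3$.

**The ideal is not prime.** Let $Z=\{2,3,4,5\}\times\{3,4\}$ and $W=V\setminus Z$. Exactly eight cells meet $Z$. Every inner rectangle containing one of them has two adjacent corners in $Z$. So $W$ is closed, and $\rho(W)=18$ is the number of remaining cells. Thus $c(W)=8+18=|P|$, and $I_P$ is not prime by Theorem B.

**There is no zig-zag walk.** Suppose there is one. No $v_i$ lies on the boundary of the bounding box $[0,7]\times[0,6]$.

*Step 1.* Let $L$ be one of the straight lines $y=5$, $y=1$, $x=1$, $x=6$. The cells on the outer side of $L$ form a single row or column $F$, and $F$ contains every vertex of $P$ on $L$.

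Suppose that some $v_j$ lies on $L$. Then some $I_i$ lies in $F$, and $v_i\in L$. One of $z_{i-1},v_{i-1}$ also lies on $L$. In the first case $F$ contains $z_{i-1}$ and $z_i$. In the second case it contains $I_{i-2}$ and $I_i$. Both are impossible.

Hence all $v_i$ lie in $[2,5]\times[2,4]$. The points $(2,2)$ and $(5,2)$ are excluded, since each belongs to only one cell.

*Step 2.* Let $H$ be the column $[3,4]\times[0,4]$. At each point of $\{3,4\}\times\{2,3,4\}$, one of any two inner rectangles in opposite quadrants lies in $H$. At most one $I_i$ lies in $H$. So at most two terms of the sequence $(v_j)$ lie in $H$, and if there are two, they are the corners $v_i,v_{i+1}$ of this $I_i$. Since $l\ge3$, the walk has a vertex with $x=2$ or $x=5$.

*Step 3.* By Step 1 and the picture, the neighbours of $(2,4)$ in the walk must be $(3,4)$ and $(2,3)$. The neighbours of $(2,3)$ must be $(2,4)$ and some $(b,3)$ with $b\ge3$. So a walk that meets $x=2$ contains, in one direction or the other, the consecutive vertices
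$$(3,4),\ (2,4),\ (2,3),\ (b,3).$$
The rectangle joining the first two is $[2,3]\times[4,5]$ or $[2,3]\times[4,6]$. Its point $z_j$ lies in the top row.

Likewise, a walk that meets $x=5$ uses $[4,5]\times[4,5]$ or $[4,5]\times[4,6]$, again with $z_j$ in the top row. Thus the walk meets exactly one of $x=2$ and $x=5$.

*Step 4.* The remaining argument uses only cells placed symmetrically about $x=7/2$, so assume that the walk meets $x=2$. Then $(b,3)$ and $(3,4)$ both lie in $H$. By Step 2 they are adjacent corners of a rectangle of the walk, so $b=3$. The walk therefore contains the cells $[2,3]\times[2,3]$ and $[3,4]\times[3,4]$, which meet at $(3,3)$.

If the walk runs $(3,4),(3,3),(2,3)$, the points $z_j$ of these two cells are $(4,3)$ and $(2,2)$. Both lie in the row $[2,5]\times[2,3]$. In the opposite direction they are $(3,2)$ and $(4,4)$, and both lie in $H$. Either case contradicts the definition. ∎

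The polyomino $P_3$ does contain cycles of rectangles satisfying the first condition in the definition. It refutes the conjecture as stated in [MRR], and we make no claim about variants with a weaker second condition. Theorem B(1) gives a criterion valid for all collections of cells.
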